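\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\ZP}{{\mathbb Z}_+}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\re}{{\mathrm e}}
\newcommand{\ud}{{\mathrm d}}
\newcommand{\as}{\ \text{a.s.}}
\newcommand{\bbDB}{{\mathbb D}_{\mathrm F}}

\title{The leftmost particle in a semi-infinite exclusion system:\\ a short proof by time reversal}
\author{Claude}
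\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the semi-infinite exclusion system on~$\Z$ in which the $k$th particle jumps left at rate $\frac12-\frac{\mu}{k}$ and right at rate $\frac12+\frac{\mu}{k}$. Menshikov, Popov and Wade proved that the leftmost particle is positive recurrent if $1/4<\mu<1/2$, and that it escapes at rate $t^{\frac12-2\mu}$, up to a logarithmic factor, if $0<\mu<1/4$. We give a short, self-contained proof, in which both bounds on the rate of escape come from one inequality, obtained by reversing time. The argument also removes the logarithm, gives a strong law of large numbers, and shows that the critical case $\mu=1/4$ is null recurrent.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{The leftmost particle under Lamperti-type rates}
\label{sec:intro-result}

Place particles labelled by $\N:=\{1,2,\ldots\}$ at sites $X_1(0)<X_2(0)<\cdots$ of~$\Z$. In continuous time, particle~$k$ tries to step to the left at rate~$a_k$ and to the right at rate~$b_k$, and an attempt succeeds if the target site is vacant. Write $X_k(t)$ for the position of particle~$k$ at time~$t$, and $\eta_k(t):=X_{k+1}(t)-X_k(t)-1$ for the gap on its right. Throughout, we take the \emph{Lamperti-type} rates
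\begin{equation}
\label{eq:rates}
a_k=\frac12-\frac{\mu}{k},\quad b_k=\frac12+\frac{\mu}{k},\quad\text{for } k\in\N,\text{ where } 0<\mu<\frac12 .
\end{equation}
We start with $X_1(0)=0$ and with gaps $\eta(0)$ in the countable set of \emph{finite configurations}
\[
\bbDB:=\Bigl\{u\in\ZP^{\N}:\|u\|:=\sum_{k\in\N}u_k<\infty\Bigr\},\quad\text{where }\ZP:=\N\cup\{0\}.
\]
The total $\|\eta\|$ changes only when the first particle moves, so that
\begin{equation}
\label{eq:conservation}
-X_1(t)=\|\eta(t)\|-\|\eta(0)\| .
\end{equation}

Our purpose is to give a simple proof of the main theorem of Menshikov, Popov and Wade~\cite[Theorem~1.3]{MPW26}, which comes out in the following sharper form. The notation $f\asymp g$ means that $f/g$ is eventually bounded between two positive constants, which may depend on~$\mu$.

\begin{theorem}
\label{thm:main}
Take the rates~\eqref{eq:rates}, with $X_1(0)=0$ and $\eta(0)\in\bbDB$.
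\begin{enumerate}[label=(\alph*)]
\item\label{thm:main-a}
If $0<\mu<1/4$, then the deterministic function~$m$ defined at~\eqref{eq:q-m-def} below satisfies $m(t)\asymp t^{\frac12-2\mu}$, and
\begin{equation}
\label{eq:strong-law}
\lim_{t\to\infty}\frac{-X_1(t)}{m(t)}=1,\as
\end{equation}
In particular, there are constants $0<c_1<c_2<\infty$, depending only on~$\mu$, such that, a.s., for all large enough~$t$,
\begin{equation}
\label{eq:two-sided}
c_1t^{\frac12-2\mu}<-X_1(t)<c_2t^{\frac12-2\mu}.
\end{equation}
\item\label{thm:main-b}
If $1/4<\mu<1/2$, then $X=(X_1,\eta)$ is positive recurrent, and $X_1$ is ergodic: there is a probability measure~$\pi$ on~$\Z$ such that, for each $A\subseteq\Z$,
\begin{equation}
\label{eq:ergodic}
\lim_{t\to\infty}\frac1t\int_0^t\mathbf 1\{X_1(s)\in A\}\,\ud s=\pi(A),\as
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remarks}
\label{rems:main}
\begin{enumerate}[label=(\roman*)]
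\item
The upper bound in~\cite{MPW26} is $c_2(t\log t)^{\frac12-2\mu}$, and Remarks~1.4(viii) there suggest that this might be the true order. By~\eqref{eq:two-sided}, it is the lower bound that is sharp.
\item
The case $\mu=1/4$ is left open in~\cite{MPW26}. A few more lines show that it is null recurrent: see Theorem~\ref{thm:critical} below.
\item
The only earlier proof known to us is that of~\cite{MPW26}, which treats the two bounds separately. The lower bound uses a growth theorem for $M/G/\infty$ queues~\cite{P25} and a survival estimate for Lamperti random walks. The upper bound uses domination by a stationary system with infinitely many holes, a large deviations estimate for the stationary law, and a second such estimate to control how far any hole has travelled. None of these is needed here, and we never leave the countable state space~$\bbDB$.
\end{enumerate}
\end{remarks}

\subsection{Queues and the customer random walk}
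\label{sec:intro-customer}

Following~\cite{kipnis,MPW25,MPW26}, we regard $\eta_k$ as the number of customers in the $k$th of a line of queues. Customers enter queue~$1$ in a Poisson process of rate~$a_1$. Whenever queue~$k$ is non-empty, it passes a customer to queue $k+1$ at rate~$a_{k+1}$ and to queue $k-1$ at rate~$b_k$; a customer passed to~$0$ leaves. Thus $\eta$ is an irreducible Markov chain on~$\bbDB$. It does not explode, because its total jump rate is at most $1+2\|\eta\|$, and $\|\eta\|$ increases only at arrivals. Write $\IP_u$ and $\IE_u$ for probability and expectation when $\eta(0)=u$, and $\0$ for the empty configuration.

A customer who never had to wait would perform the following walk, taken from~\cite{MPW25,MPW26}.

\begin{definition}[Customer random walk]
\label{def:walk}
Let $\zeta$ be the continuous-time walk on~$\ZP$ that jumps from $k\in\N$ to $k+1$ at rate~$a_{k+1}$ and to $k-1$ at rate~$b_k$, and is absorbed at~$0$. Let $\tau$ be its absorption time, and put $h_k(t):=\IP[\tau\leq t\mid\zeta_0=k]$ for $k\in\ZP$.
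\end{definition}

Set $\alpha_0:=1$ and $\alpha_k:=(a_1\cdots a_k)/(b_1\cdots b_k)$ for $k\in\N$. Since $a_k<b_k$ and $\log(a_k/b_k)=-4\mu/k+O(k^{-2})$, we have
\begin{equation}
\label{eq:alpha}
1>\alpha_1>\alpha_2>\cdots,\quad\text{and}\quad\alpha_k\asymp k^{-4\mu}.
\end{equation}
The two quantities on which the proof rests are
\begin{equation}
\label{eq:q-m-def}
q_k(t):=\alpha_kh_k(t),\quad\text{and}\quad m(t):=a_1\int_0^t\bigl(1-h_1(s)\bigr)\,\ud s .
\end{equation}

Here is the idea. By reversibility, the probability that the empty system reaches a configuration~$u$ at time~$t$ is an explicit multiple of the probability that the system started from~$u$ is empty at time~$t$. Waiting can only hinder emptying, so the latter probability is bounded above by its value for independent customers. This gives
\begin{equation}
\label{eq:key}
\IP_\0[\eta(t)=u]\leq\re^{-m(t)}\prod_{k\in\N}q_k(t)^{u_k},\quad\text{for all }u\in\bbDB\text{ and }t\geq0 .
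\end{equation}
It turns out that $\sum_{k\in\N}q_k(t)=m(t)$, and then summing geometric series in~\eqref{eq:key} controls both tails of $\|\eta(t)\|$ at once.

\begin{remark}
\label{rem:credit}
The function~$m$, the comparison with customers who never wait, and the device of giving the initial customers low priority all appear in \S2.2 of~\cite{MPW26}, which builds on~\cite{MPW25}. There the comparison yields only the lower bound. Reversibility is used in \S2.5 of~\cite{MPW26}, in an electrical network argument for different rates. What we add is the observation that the comparison, applied \emph{after} reversing time, yields the upper bound too. Inequality~\eqref{eq:key} may be compared with the classical product-Poisson law for networks of infinite-server queues (see e.g.~\cite{MW93,BT93}), which has the same form with each factor divided by~$u_k!$. Our argument for part~\ref{thm:main-b} is the usual one for product-form networks; compare~\cite{kelly} and Theorem~1.12 of~\cite{MPW25}.
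\end{remark}

In \S\ref{sec:overview} we record the reversibility of~$\eta$. We prove~\eqref{eq:key} in \S\ref{sec:reversal}, estimate~$m$ in \S\ref{sec:walk}, and deduce Theorem~\ref{thm:main} in \S\ref{sec:proof}. The critical case is treated in \S\ref{sec:critical}.

\section{The number of customers}
\label{sec:customers}

\subsection{Overview and reversibility}
\label{sec:overview}

By~\eqref{eq:conservation}, our task is to study $\|\eta(t)\|$. For $w\in[0,1)^\N$ and $u\in\bbDB$, write $w^u:=\prod_{k\in\N}w_k^{u_k}$, with $0^0:=1$. Summing a geometric series in each coordinate gives
\begin{equation}
\label{eq:geometric}
\sum_{u\in\bbDB}w^u=\prod_{k\in\N}\frac{1}{1-w_k},
\end{equation}
which is finite if and only if $\sum_kw_k<\infty$.

A move of a customer from $k-1$ to~$k$ (an arrival, if $k=1$) has rate~$a_k$ and multiplies $\alpha^u$ by $a_k/b_k$, while the opposite move has rate~$b_k$. So the weights~$\alpha^u$ satisfy detailed balance. Consequently, the probability density of a trajectory on $[0,t]$, multiplied by the weight of its initial state, is unchanged when the trajectory is run backwards. Integrating over trajectories from $\0$ to~$u$, we get
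\begin{equation}
\label{eq:reversal}
\IP_\0[\eta(t)=u]=\alpha^u\,\IP_u[\eta(t)=\0],
\end{equation}
whether or not the weights are summable.

We will also use the following textbook facts about an irreducible, non-explosive chain in detailed balance with positive weights (see e.g.~\cite[Ch.~3]{norris}). The chain is positive recurrent if and only if the weights are summable, and in that case time averages of bounded functions converge a.s.\ to their means under the normalized weights.

\subsection{Pointwise bound: emptying the system}
\label{sec:reversal}

Let $p(t):=\IP_\0[\eta(t)=\0]$ and $q(t):=(q_k(t))_{k\in\N}$. The next result contains~\eqref{eq:key}.

\begin{lemma}
\label{lem:key}
For all $u\in\bbDB$ and $t\geq0$, we have $\IP_\0[\eta(t)=u]\leq p(t)\,q(t)^u$ and $p(t)\leq\re^{-m(t)}$.
\end{lemma}

\begin{proof}
Construct $\eta$, started from~$u$, as follows. Number the customers in order of entry, beginning with the $\|u\|$ initial ones in any order. Give each customer an independent copy of~$\zeta$, started at the queue where that customer first appears. A customer's walk runs while the customer has the highest number in its current queue, and is paused otherwise. Exactly one walk is running in each non-empty queue, so, by the memoryless property of the holding times, the queue lengths have the required transition rates.

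Customers who arrive after time~$0$ are never delayed by the initial ones. They therefore form a process~$\eta^\0$ with law~$\IP_\0$, independent of the walks of the initial customers, and
\begin{equation}
\label{eq:coupling}
0\leq\|\eta(t)\|-\|\eta^\0(t)\|\leq\|u\|,\quad\text{for all }t\geq0 .
\end{equation}

Each customer stays in the system for at least the absorption time~$\tau$ of its own walk. So $\eta(t)=\0$ requires that $\eta^\0(t)=\0$ and that every initial customer has $\tau\leq t$. By independence,
\[
\IP_u[\eta(t)=\0]\leq p(t)\prod_{k\in\N}h_k(t)^{u_k},
\]
and the first claim follows from~\eqref{eq:reversal}. Likewise, $\eta^\0(t)=\0$ requires that no customer arrives at a time $s\in(0,t]$ with $\tau>t-s$. The number of such customers is Poisson with mean $a_1\int_0^t(1-h_1(t-s))\,\ud s=m(t)$, which gives the second claim.
\end{proof}

\subsection{Estimates for the customer random walk}
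\label{sec:walk}

Define the conductances $\kappa_k:=\alpha_{k-1}a_k=\alpha_kb_k$ for $k\in\N$, so that $\kappa_k\asymp k^{-4\mu}$ by~\eqref{eq:alpha}. As is customary for reversible walks, we express our estimates through the volume $V_n:=\sum_{k=1}^n\alpha_k$ and the resistance $R_n:=\sum_{k=1}^n\kappa_k^{-1}$.

\begin{lemma}
\label{lem:walk}
For all $t\geq0$, we have $\sum_{k\in\N}q_k(t)=m(t)$. Moreover, for every $n\in\N$,
\begin{equation}
\label{eq:m-bounds}
\frac12\min\Bigl(V_n,\frac{t}{R_n}\Bigr)\leq m(t)\leq V_n+\frac{t}{R_n}.
\end{equation}
\end{lemma}

\begin{proof}
We have $h_0\equiv1$ and, for $k\in\N$, $h_k(0)=0$. The backward equation for~$\zeta$, multiplied by~$\alpha_k$, reads
\[
q_k'=\kappa_k(h_{k-1}-h_k)-\kappa_{k+1}(h_k-h_{k+1}),\quad\text{for }k\in\N .
\]
Sum over $1\leq k<j$ and integrate in time. Since $\kappa_1=a_1$, the result is
\begin{equation}
\label{eq:telescope}
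m(t)=\sum_{k=1}^{j-1}q_k(t)+\kappa_j\int_0^t\bigl(h_{j-1}(s)-h_j(s)\bigr)\,\ud s,\quad\text{for }j\in\N .
\end{equation}
The last term has absolute value at most $\kappa_jt$, so letting $j\to\infty$ proves the first claim.

For $j\leq n$, the sum in~\eqref{eq:telescope} lies in $[0,V_n]$. Dividing~\eqref{eq:telescope} by~$\kappa_j$ and summing over $j\leq n$, we obtain
\[
\frac{I}{R_n}\leq m(t)\leq V_n+\frac{I}{R_n},\quad\text{where }I:=\int_0^t\bigl(1-h_n(s)\bigr)\,\ud s .
\]
Since $(1-h_n(t))\,t\leq I\leq t$, this gives the upper bound in~\eqref{eq:m-bounds}, and also $m(t)\geq(1-h_n(t))\,t/R_n$. On the other hand, a walk from~$n$ to~$0$ passes through every $k\leq n$, so $h_k\geq h_n$ for these~$k$, and the first claim gives $m(t)\geq h_n(t)V_n$. One of $h_n(t)$ and $1-h_n(t)$ is at least~$1/2$, and the lower bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

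\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\mu>1/4$. By~\eqref{eq:alpha} and~\eqref{eq:geometric}, the weights $\alpha^u$ are summable, so $\eta$ is positive recurrent, with stationary distribution $\nu(u):=\alpha^u\prod_{k\in\N}(1-\alpha_k)$. By~\eqref{eq:conservation}, $X$ is then positive recurrent too, and~\eqref{eq:ergodic} holds with $\pi(x):=\nu\{u:\|u\|=\|\eta(0)\|-x\}$. This proves part~\ref{thm:main-b}.

Now suppose that $\mu<1/4$. Then $V_n\asymp n^{1-4\mu}$ and $R_n\asymp n^{1+4\mu}$, so~\eqref{eq:m-bounds} with $n=\lceil\sqrt t\,\rceil$ gives
\begin{equation}
\label{eq:m-order}
m(t)\asymp t^{\frac12-2\mu}.
\end{equation}
By~\eqref{eq:conservation} and~\eqref{eq:coupling}, it is enough to prove~\eqref{eq:strong-law} for $\eta(0)=\0$, in which case $-X_1(t)$ equals $N(t):=\|\eta(t)\|$.

Fix $z\in(0,1/\alpha_1)$. We have $zq_k(t)\leq z\alpha_1<1$, and $-\log(1-x)=x+O(x^2)$ on $[0,z\alpha_1]$. Hence, by~\eqref{eq:key}, \eqref{eq:geometric} and the identity $\sum_kq_k(t)=m(t)$, there is a constant $C=C(z,\mu)$ such that
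\[
\IE_\0\,z^{N(t)}\leq\re^{-m(t)}\prod_{k\in\N}\frac{1}{1-zq_k(t)}\leq\exp\Bigl((z-1)m(t)+C\sum_{k\in\N}q_k(t)^2\Bigr).
\]
Splitting the last sum at any $n\in\N$ bounds it by $n+\alpha_nm(t)$. Since $\alpha_n\to0$ and $m(t)\to\infty$, the sum is $o(m(t))$. Markov's inequality now shows that, as $t\to\infty$,
\begin{equation}
\label{eq:chernoff}
\IP_\0\bigl[z^{N(t)}\geq z^{zm(t)}\bigr]\leq\exp\bigl(-(z\log z-z+1+o(1))\,m(t)\bigr).
\end{equation}
The event on the left is $\{N(t)\geq zm(t)\}$ if $z>1$, and $\{N(t)\leq zm(t)\}$ if $z<1$. In both cases $z\log z-z+1>0$, so, by~\eqref{eq:m-order}, the bound is summable over $t\in\N$. The Borel--Cantelli lemma, applied for rational~$z$ on either side of~$1$, gives $N(t)/m(t)\to1$, a.s., along the integers.

Finally, on the interval $[n,n+1]$ the function $m$ changes by at most~$a_1$, and $N$ changes by at most the number of jumps attempted by the first particle. That number is Poisson with mean $a_1+b_1=1$, so it exceeds $\log n$ with probability $O(n^{-2})$, and hence, a.s., for only finitely many~$n$. Since $\log n=o(m(n))$, this proves~\eqref{eq:strong-law}. With~\eqref{eq:m-order}, we get~\eqref{eq:two-sided}.
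\end{proof}

\begin{remark}
\label{rem:known}
The statement in~\cite{MPW26} also recalls that two general results of~\cite{MPW25} apply to these rates. Namely, for bounded positive rates with $\alpha_k<1$ for all $k\in\N$ and $R_n\to\infty$, and for $\eta(0)\in\bbDB$, Theorems~1.9 and~1.14 of~\cite{MPW25} say that $X_k(t)/t\to0$, a.s., for each~$k$, and that any finitely many gaps converge in law to independent geometric variables, with $\IP[\eta_k(t)\geq j]\to\alpha_k^j$. The hypotheses are immediate from~\eqref{eq:rates} and~\eqref{eq:alpha}. Neither result was used above.
\end{remark}

\subsection{Null recurrence in the critical case}
\label{sec:critical}

Because probabilities sum to~$1$, Lemma~\ref{lem:key} also bounds $p(t)$ from below. This settles the question raised in Remark~2.9 of~\cite{MPW26} about the case $\mu=1/4$.

\begin{theorem}
\label{thm:critical}
Take the rates~\eqref{eq:rates} with $\mu=1/4$, and let $X_1(0)=0$ and $\eta(0)\in\bbDB$. Then $\eta$ is null recurrent. Moreover, $X_1$ a.s.\ visits~$0$ at arbitrarily large times, while $X_1(t)\to-\infty$ in probability.
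\end{theorem}

\begin{proof}
Here $\alpha_k=1/(2k+1)$ and $\kappa_k=1/(4k)$, so $V_n=\frac12\log n+O(1)$ and $R_n=2n(n+1)$. Taking $n=\lceil\sqrt t\,\rceil$ in~\eqref{eq:m-bounds} gives $m(t)\leq\frac14\log t+O(1)$. Sum the first inequality of Lemma~\ref{lem:key} over~$u$ to get, for constants $C,C'<\infty$ and all $t\geq1$,
\[
1\leq p(t)\prod_{k\in\N}\frac{1}{1-q_k(t)}\leq p(t)\exp\Bigl(m(t)+C\sum_{k\in\N}\alpha_k^2\Bigr)\leq C't^{1/4}p(t).
\]
Thus $\int_0^\infty p(t)\,\ud t=\infty$, which means that $\eta$ is recurrent. In particular, $X_1$ returns to~$0$ at arbitrarily large times. The recurrence is null because the weights~$\alpha^u$ are not summable.

Lastly, \eqref{eq:m-bounds} gives $\liminf_{t\to\infty}m(t)\geq V_n/2$ for every~$n$, so $m(t)\to\infty$. The derivation of~\eqref{eq:chernoff} therefore still applies. Taking $z=1/2$ there, and using~\eqref{eq:conservation} and~\eqref{eq:coupling}, we see that $X_1(t)\to-\infty$ in probability.
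\end{proof}

\end{document}
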